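# Occupation and Covering Times for Brownian Motion on Graphs with General Drift and Diffusion Constant: Exact Laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** A particle diffuses on a finite metric graph with an arbitrary drift and a spatially dependent diffusion constant. Some vertices may be absorbing. Bénichou and Desbois wrote the Laplace transform of the joint law of its occupation times as a ratio of determinants. We obtain this law jointly with the event that a prescribed set of links has been entirely visited. The answer is a finite sum of integrals of rational functions built from the same data. It gives, on every graph, the exact joint law of the covering time, the last point visited and the occupation times. We work out several examples, determine the short-time behaviour of covering tours, and prove a Gumbel law with a $\frac12\ln\ln$ correction for large, well-connected graphs.

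## 1. Introduction

Networks of one-dimensional wires are used to model molecules, mesoscopic conductors and branched media. Much of their appeal comes from one fact: once the equation is solved on each wire, a continuous problem reduces to a finite matrix indexed by the vertices. The review [1] describes many Brownian functionals that can be computed in this way.

Occupation times are among them. Lévy's arc-sine law was extended to stars in [2] and to general graphs in [3]. Bénichou and Desbois [4] then allowed a general drift, a variable diffusion constant and absorbing vertices. They obtained determinantal formulae for the joint Laplace transform of the times spent on the links. Later work has given laws and moments for general diffusions on stars [5, 6].

These formulae do not tell whether a link has been explored completely. That is the relevant question when a target may lie anywhere, and it leads to the covering time. For a walk on a discrete graph, inclusion–exclusion over the vertices gives its exact law [7], although computing its mean is #P-hard [8]. Its size is related to the Gaussian free field [9], and Gumbel laws appear in large systems [10, 11].

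Less is known when every point of every link must be visited. General bounds on the mean are given in [12]. The exact laws that we know of concern the interval and the ring [13, 14, 15], and the symmetric star treated in [4]. On a tree it suffices to reach the leaves. A link that lies on a cycle, however, can be covered from its two ends without ever being crossed. There is then a continuum of targets, and no finite choice of absorbing points describes the event.

The aim of this paper is to solve the problem on an arbitrary graph, in the full setting of [4]. The tools are classical. Conditioning on the local times at the vertices and then treating each link separately is the method of Lupu [16], which was applied to cover times by Zhai [17]. One-link formulae such as (7) below belong to the theory of Bessel bridges [18]. We use them to obtain the general laws (13), (14) and (17), and the asymptotic results (24)–(27).

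Section 2 fixes the notations. Section 3 translates the boundary conditions into excursions and treats a single link. Section 4 contains the main formula, of which the occupation law of [4] is the first term. Section 5 deals with covering times, with examples and asymptotics. A summary follows in section 6, and three Appendices contain the longer computations.

## 2. Definitions and notations

Let $\mathcal G$ be a connected graph with $V$ vertices and $B$ links of finite lengths. Loops and multiple links are allowed. Each link $e$ carries two opposite *arcs* $h$ and $\bar h$. We write $o(h)$ for the origin of $h$ and $e(h)$ for its link. For a set $S$ of links, $h\in S$ means $e(h)\in S$.

On each link the backward operator is

$$Lf=D(x)f''-U'(x)f' ,\tag{1}$$

where $D>0$ and $U$ are continuously differentiable up to the ends. At a non-absorbing vertex $\beta$, the function $f$ is continuous and

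$$\sum_{o(h)=\beta}p_h\,f'_h(0)=0 ,\tag{2}$$

where $f_h'(0)$ is the derivative along $h$ at its origin. The weights $p_h>0$ are arbitrary. They are the $p'_{\alpha\beta}$ of [4], so both kinds of discontinuity considered there are included. No reversibility is assumed.

The particle $X_t$ starts from a non-absorbing vertex $\alpha$, and $\langle\cdots\rangle$ denotes the average. Any other starting point can be made a vertex. The motion stops at the first absorbing vertex, at a time $\tau_{\rm abs}$.

Let $T_e(t)$ be the time spent on $e$ up to $t$. For rates $\xi_e\ge0$ we set

$$\xi\cdot T(t)=\sum_e\xi_eT_e(t).$$

We regard $e^{-\xi\cdot T(t)}$ as the probability that the particle is still *alive* when it is killed at rate $\xi_e$ on $e$.

A link is *covered* once all its points have been visited. For a set $F$ of links, $\tau_F$ is the first time at which all of them are covered. It is infinite if this never happens, and $\tau_\emptyset=0$. When $F$ contains all the links, $\tau_F$ is the covering time $\tau_c$.

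## 3. Boundary conditions and excursions

### 3.1 Excursions from the vertices

Near a non-absorbing vertex $\beta$, the motion is a diffusion on a star and has a local time $\ell_\beta(t)$ at $\beta$ [2, 19]. We set $\ell_\beta=0$ at absorbing vertices. An *excursion along $h$* is a piece of trajectory that leaves $o(h)$ through $h$, stopped when it reaches an end of the link.

We use Itô's theorem [20] in the following form. Label the excursions along $h$ by the value of $\ell_{o(h)}$ at which they start. With a suitable normalization of the local times, they form a Poisson point process of intensity $d\ell\;n_h$, where

$$n_h=\lim_{\epsilon\to0}\frac{p_h}{\epsilon}\,P_\epsilon .\tag{3}$$

Here $P_\epsilon$ is the law of the motion on the link, started at distance $\epsilon$ from $o(h)$ and stopped at the ends. The boundary condition (2) enters only through the factor $p_h$.

The lists of excursions of different arcs are independent. Indeed, Itô's theorem applies to the arcs leaving one vertex until another vertex is reached, and the strong Markov property makes the successive pieces independent. Joining the pieces that start from $\beta$ gives the lists of $\beta$. Conversely, the trajectory is rebuilt by reading the lists of the current vertex, and by resuming those of the next vertex when a link has been traversed.

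Let $\phi_h$ be the solution of $L\phi=\xi_e\phi$ on $e=e(h)$ that equals $1$ at the initial end of $h$ and $0$ at the other end. It is the probability of leaving the link alive through the initial end. With derivatives taken along $h$, define

$$C_h=-p_h\,\phi_h'(0),\qquad W_h=p_h\,\phi_{\bar h}'(0)>0 .\tag{4}$$

From $\epsilon$, the particle reaches a point $x$ alive, before coming back, with probability $\phi_{\bar h}(\epsilon)/\phi_{\bar h}(x)$. So (3) gives

$$n_h(\text{reaches }x\text{ alive})=\frac{W_h}{\phi_{\bar h}(x)} .\tag{5}$$

The excursions split into three independent Poisson families:

- *crossings*, which reach the far end alive, at rate $W_h$;
- *fatal* excursions, at rate $p_h(1-\phi_h-\phi_{\bar h})'(0)=C_h-W_h$;
- *returns*, which come back alive to the initial end.

### 3.2 Covering one link

By (5) and the Markov property, the returns that visit $x$ have rate $W_h\,r_h(x)$, where

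$$r_h(x)=\frac{\phi_h(x)}{\phi_{\bar h}(x)},\qquad r_{\bar h}(x)=\frac1{r_h(x)} .$$

The Wronskian of $\phi_h$ and $\phi_{\bar h}$ does not vanish. Hence $r_h$ decreases strictly from $\infty$ to $0$ along $h$, and we can use it as a coordinate.

Let $\sigma_h$ be the value of $r_h$ at the deepest point reached by the returns along $h$, up to a given local time $\ell_{o(h)}$. Then

$$P(\sigma_h>s)=e^{-a s},\qquad a=W_h\,\ell_{o(h)} ,\tag{6}$$

with $\sigma_h=\infty$ if $a=0$. In this coordinate, the drift and the killing appear only through $W_h$.

Since $r_hr_{\bar h}=1$, the returns from the two ends leave a gap exactly when $\sigma_h\sigma_{\bar h}>1$. With $b=W_{\bar h}\ell_{o(\bar h)}$ and $a,b>0$, the probability of a gap is

$$\int_0^\infty a\,e^{-as-b/s}\,ds=\Psi(ab),\qquad \Psi(y)=2\sqrt y\,K_1(2\sqrt y),\tag{7}$$

where $K_1$ is the modified Bessel function. If $ab=0$, the probability is $\Psi(0)=1$.

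Now attach two variables $(s_h,s_{\bar h})$ to the link $e$, and define on functions of these variables the linear operation

$$\mathcal I_e f=f(\infty,0)-\int_0^\infty(\partial_1f)(s,1/s)\,ds .\tag{8}$$

The derivative with respect to the first variable is taken before restricting to the hyperbola. For all $a,b\ge0$,

$$\mathcal I_e\,e^{-as_h-bs_{\bar h}}=\Psi(ab).\tag{9}$$

For $a>0$ only the integral in (8) contributes, and it equals $\Psi(ab)$. For $a=0$ only the first term contributes, and it equals $1$. We write $\mathcal I_S=\prod_{e\in S}\mathcal I_e$.

## 4. Occupation times

### 4.1 Mean local times after covering

The basic quantity is

$$G^F_{\alpha\beta}=\Big\langle\int_{\tau_F}^\infty e^{-\xi\cdot T(t)}\,d\ell_\beta(t)\Big\rangle .\tag{10}$$

For a set $S$ of links and variables $s_h\ge0$, $h\in S$, consider the matrix indexed by the non-absorbing vertices

$$R_S(s)_{\mu\nu}=\delta_{\mu\nu}\Big(\sum_{o(h)=\mu}C_h+\sum_{h\in S,\;o(h)=\mu}W_hs_h\Big)-\sum_{h:\,\mu\to\nu,\;h\notin S}W_h .\tag{11}$$

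Up to an overall sign, $R\equiv R_\emptyset$ is the matrix of section 4.2 of [4].

Observe the particle only at the vertices, with the clock $\sum_\nu\ell_\nu$. By section 3.1, we see a Markov chain that jumps along $h$ at rate $W_h$ and dies at rate $\sum_{o(h)=\mu}(C_h-W_h)$ when it sits at $\mu$. Its generator is $-R$. This chain depends only on the crossings and the fatal excursions, so it is independent of the lists of returns.

Fix $\alpha$ and $\beta$, and define a positive measure $m_S$ on vectors $\ell=(\ell_\nu)$ by

$$\int f\,dm_S=\Big\langle\int_0^\infty\mathbf 1\{\text{alive at }t,\ \text{no link of }S\text{ crossed}\}\,f(\ell(t))\,d\ell_\beta(t)\Big\rangle .$$

Forbidding the crossings of $S$ removes their jump rates and leaves the total escape rates unchanged. An exponential weight in $\ell$ adds a killing rate. The Feynman–Kac formula for the chain therefore reads

$$\int\exp\Big(-\sum_{h\in S}W_hs_h\ell_{o(h)}\Big)dm_S=\big(R_S(s)^{-1}\big)_{\alpha\beta}.\tag{12}$$

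The measure $m_S$ is finite if $S\neq\emptyset$, or if some $\xi_e>0$, or if some vertex is absorbing. In each case, connectedness shows that the chain can be killed from any starting point. Whenever $R^{-1}$ appears, we assume one of the last two conditions.

When the particle is alive and sits at a vertex, a link is uncovered if and only if it has not been crossed and its returns leave a gap. Given the chain, the gaps of different links are independent, with probabilities (7). So the mean local time spent alive at $\beta$ while no link of $S$ is covered is

$$\int\prod_{e\in S}\Psi\big(W_hW_{\bar h}\,\ell_{o(h)}\ell_{o(\bar h)}\big)\,dm_S=\mathcal I_S\big(R_S(s)^{-1}\big)_{\alpha\beta}.$$

The equality follows by applying (9) to (12), one link at a time. The limits and derivatives pass under the integral by dominated convergence, because $m_S$ is finite and the derivatives are taken at $s>0$. The integrations in $s$ can be exchanged because the integrands have a fixed sign. In particular, the result depends neither on the order of the links nor on their orientations.

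Expanding $\prod_{e\in F}(1-\mathbf 1\{e\text{ uncovered}\})$, we obtain the main formula:

$$\boxed{\;G^F_{\alpha\beta}=\sum_{S\subset F}(-1)^{|S|}\;\mathcal I_S\big(R_S(s)^{-1}\big)_{\alpha\beta}\;}\tag{13}$$

An entry of $R_S^{-1}$ is a ratio of two determinants, and letting $s_h\to\infty$ makes $o(h)$ absorbing. Each term of (13) is thus a finite sum of integrals of rational functions, in at most $|S|$ variables.

Although covering involves every point of a link, $G^F$ depends on that link only through the four numbers $C_h,W_h,C_{\bar h},W_{\bar h}$. These are already needed to compute the occupation law.

### 4.2 Occupation times distribution

Absorption at $\mu$ happens through a crossing $h$ that ends at $\mu$. Such a crossing occurs at rate $W_h$ per unit of $\ell_{o(h)}$. It covers $e(h)$ and enters no other link. The compensation formula for Poisson processes gives

$$\boxed{\;\Big\langle e^{-\xi\cdot T(\tau_{\rm abs})}\,;\ X_{\tau_{\rm abs}}=\mu,\ \tau_F\le\tau_{\rm abs}\Big\rangle=\sum_{h\text{ ending at }\mu}G^{F\setminus e(h)}_{\alpha,\,o(h)}\;W_h\;}\tag{14}$$

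As $F$ varies, (14) determines the joint law of the occupation times, the exit vertex and the set of covered links.

For $F=\emptyset$ we have $G^\emptyset=R^{-1}$. Cramer's rule then turns (14) into the formulae of [4] for occupation times, exit times and splitting probabilities.

#### 4.2.1 Example

Take a vertex $0$ carrying a loop $e$, with arcs $h,\bar h$, and one further arc $g$ leading to an absorbing vertex. The drift and the diffusion constant are arbitrary. Put

$$c=C_g+C_h+C_{\bar h},\qquad w=2\sqrt{W_hW_{\bar h}},\qquad \cosh\eta=c/w .$$

Then $R=c-W_h-W_{\bar h}$ and $R_{\{e\}}=c+W_hs_h+W_{\bar h}s_{\bar h}$. The substitution $s=\sqrt{W_{\bar h}/W_h}\,e^y$ in (8) gives

$$\mathcal I_eR_{\{e\}}^{-1}=\frac1w\int_0^\infty\frac{\cosh y\;dy}{(\cosh\eta+\cosh y)^2}.$$

Evaluating the integral, we find

$$\Big\langle e^{-\xi\cdot T(\tau_{\rm abs})};\ \text{loop covered}\Big\rangle=W_g\left[\frac1{c-W_h-W_{\bar h}}-\frac{\sinh\eta\cosh\eta-\eta}{w\sinh^3\eta}\right].\tag{15}$$

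The first term is the unconstrained result of [4].

## 5. Covering times

### 5.1 Covering time and last point visited

Let $F\neq\emptyset$, $h\in F$ and $e=e(h)$, with $o(h)$ non-absorbing. We leave the two variables of $e$ free and set

$$\Gamma_h(s_h,s_{\bar h})=\sum_{S\subset F\setminus e}(-1)^{|S|}\,\mathcal I_S\big(R_{S\cup e}(s)^{-1}\big)_{\alpha,\,o(h)} .\tag{16}$$

By (6) and the argument of section 4.1, this is the mean local time spent alive at $o(h)$ while $F\setminus e$ is covered, $e$ is uncrossed, $\sigma_h>s_h$ and $\sigma_{\bar h}>s_{\bar h}$.

A link becomes covered either through a crossing or through a new record of depth. Records accumulate only at local time $0$, where their depth tends to $0$ and they cannot close a gap. So the covering of $F$ is completed during one well-defined excursion, along some arc $h\in F$. When it starts, $F\setminus e$ is covered and $e$ is not. There are two cases.

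- **The far end has not been visited**, so that $\sigma_{\bar h}=\infty$. This situation has weight $\Gamma_h(0,\infty)$. The excursion must reach the far end alive, which happens at rate $W_h$.
- **The far end has been visited**, with $\sigma_{\bar h}=u<\infty$. The gap then ends at the point $x_u$ defined by $r_{\bar h}(x_u)=u$, and it is non-empty when $\sigma_h>1/u$. This situation has weight $-(\partial_2\Gamma_h)(1/u,u)\,du$. The excursion must reach $x_u$ alive, which happens at the rate (5).

The compensation formula now gives, for every bounded measurable $f$,

$$\boxed{\begin{aligned}&\Big\langle e^{-\xi\cdot T(\tau_F)}f(X_{\tau_F});\ \tau_F<\infty\Big\rangle\\&\quad=\sum_{h\in F}W_h\left[f(o(\bar h))\,\Gamma_h(0,\infty)-\int_0^\infty(\partial_2\Gamma_h)(1/u,u)\,\frac{f(x_u)}{\phi_{\bar h}(x_u)}\,du\right]\end{aligned}}\tag{17}$$

The sum runs over arcs with a non-absorbing origin. Since $S\cup e\ne\emptyset$ in (16), the formula also holds without killing or absorption.

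Taking all the links for $F$ and $\xi_e\equiv\gamma$ gives the Laplace transform of $\tau_c$. Taking $\xi=0$ gives the law of the last point visited.

The law at a fixed time follows as well. In (17), replace $\xi_e$ by $\xi_e+\gamma$, and take for $f$ the function $\widehat S(\gamma|x0)$ computed in [4]. By the strong Markov property at $\tau_F$, the result is

$$\int_0^\infty e^{-\gamma t}\big\langle e^{-\xi\cdot T(t)};\ \tau_F\le t\big\rangle\,dt .$$

### 5.2 Mean covering time

From now on no vertex is absorbing. Let $\tau_r$ be the first time, from $\tau_c$ on, at which the particle is at $\alpha$. The strong Markov property at $\tau_r$ gives

$$\big\langle e^{-\xi\cdot T(\tau_r)}\big\rangle=\frac{G^{\rm all}_{\alpha\alpha}}{(R^{-1})_{\alpha\alpha}} .\tag{18}$$

Let $v_\beta=\lim_{t\to\infty}\ell_\beta(t)/t$. It equals $\lim_{\gamma\to0}\gamma(R^{-1})_{\alpha\beta}$, computed with $\xi_e\equiv\gamma$.

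The inverse of $\ell_\alpha$ is a subordinator with mean slope $1/v_\alpha$, so Wald's identity gives $\langle\tau_r\rangle=\langle\ell_\alpha(\tau_r)\rangle/v_\alpha$. Moreover, $\ell_\alpha(\tau_r)$ is the local time spent while some link is uncovered. Hence, with $\xi=0$,

$$\langle\tau_r\rangle=\frac1{v_\alpha}\sum_{S\ne\emptyset}(-1)^{|S|+1}\,\mathcal I_S\big(R_S^{-1}\big)_{\alpha\alpha},\qquad \langle\tau_c\rangle=\langle\tau_r\rangle-\big\langle H_\alpha(X_{\tau_c})\big\rangle .\tag{19}$$

Here $H_\alpha(x)$ is the mean first passage time from $x$ to $\alpha$, computed in [4]. The last average is given by (17).

#### 5.2.1 Examples

We take $D=1$, $U=0$, $p_h=1$ and links of unit length. Then $v_\beta=1/B$, and $C_h=W_h=1$ at $\xi=0$.

**EXAMPLE 1.** As a check, consider the ring, made of one vertex and one loop, with $\xi=k^2$. We have $C=k\coth k$, $W=k/\sinh k$ and $\Gamma_h=1/(2C+Ws_h+Ws_{\bar h})$.

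At the point $x$, we have $u=\sinh kx/\sinh k(1-x)$, and the denominator of $\Gamma_h$ becomes $k\coth kx+k\coth k(1-x)$. Each of the two arcs then contributes $k\sinh kx\,dx/\sinh^2k$ to (17). Therefore

$$\langle e^{-k^2\tau_c}\rangle=\frac{2(\cosh k-1)}{\sinh^2k}=\frac1{\cosh^2(k/2)},$$

which is the known result [13, 14].

**EXAMPLE 2.** Consider a flower of $n$ loops, with the particle starting from the centre. At local time $\ell=z/2$, the loops are uncovered independently, each with probability $q(z)=ze^{-z}K_1(z)$. Thus

$$\langle\tau_r\rangle=\frac n2\int_0^\infty\big[1-(1-q)^n\big]dz,\qquad \Gamma_h=\int_0^\infty e^{-\ell(2+s_h+s_{\bar h})}(1-q)^{n-1}d\ell .$$

In (17) we have $\phi_{\bar h}(x)=x$, $x_u=u/(1+u)$ and $H_\alpha(x)=x(1-x)/2$. Symmetrizing under $u\to1/u$ shows that $\int_0^\infty e^{-\ell(u+1/u)}du/(1+u)=K_0(2\ell)$. Then (19) gives

$$\langle\tau_c\rangle=\frac n2\int_0^\infty\Big[1-(1-q)^n-\frac z2e^{-z}K_0(z)\,(1-q)^{n-1}\Big]dz .\tag{20}$$

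For $n=1$ this is $1/4$, in agreement with Example 1. For the figure eight, $n=2$, Appendix A gives

$$\langle\tau_c\rangle=\frac{119+54\,G_{\rm Cat}}{192},\qquad \langle\tau_r\rangle=\frac{77+18\,G_{\rm Cat}}{96},\tag{21}$$

where $G_{\rm Cat}=\sum_{i\ge0}(-1)^i/(2i+1)^2$ is Catalan's constant.

**EXAMPLE 3.** Consider two vertices joined by $n$ links, with the particle starting from vertex 1. Let $|S|=k$ and $j=n-k$. Summing over the number of round trips through the $j$ other links, we get

$$dm_S=e^{-n(\ell_1+\ell_2)}\Big[\delta(\ell_2)+j\sqrt{\ell_1/\ell_2}\;I_1\big(2j\sqrt{\ell_1\ell_2}\big)\Big]d\ell_1\,d\ell_2 .$$

Setting $\ell_{1,2}=\frac z2e^{\pm y}$ and integrating over $y$, we obtain from (19)

$$\langle\tau_r\rangle=1+n\sum_{k=1}^{n-1}(-1)^{k+1}\binom nk(n-k)\int_0^\infty z^{k+1}K_1(nz)\,I_1\big((n-k)z\big)\,K_1(z)^k\,dz .\tag{22}$$

### 5.3 Short covering times

Suppose that $D$ and $U$ are twice continuously differentiable on each closed link, and let $\lambda_e=\int_e dx/\sqrt D$. Consider the closed walks $\omega$ that start from $\alpha$ and visit every vertex. We write $e\notin\omega$ when $\omega$ does not use $e$, and we give $\omega$ the cost

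$$\Lambda(\omega)=\sum_{\text{steps }h\text{ of }\omega}\lambda_{e(h)}+2\sum_{e\notin\omega}\lambda_e .\tag{23}$$

An unused link can be inserted as a round trip at no extra cost. So the minimal cost $\Lambda$ is the length of the shortest closed walk through all the links, known as the Chinese postman tour.

Let $d$ be the largest number of links left unused by a walk of cost $\Lambda$. We show in Appendix B that, as $\gamma\to\infty$,

$$\big\langle e^{-\gamma\tau_r}\big\rangle\sim A\,\gamma^{d/2}\,e^{-\Lambda\sqrt\gamma},\tag{24}$$

with the explicit constant $A>0$ given in (B3).

Shortest paths are known to control the exponential order of fast covering; see [21] for many searchers. The power $\gamma^{d/2}$ comes from the links that are covered from both ends. For Example 3 with $n=3$, we find $\Lambda=4$, $d=1$ and $A=128/27$.

### 5.4 Large graphs

Set $\xi=0$. The long-time number of crossings of $h$ per unit time is $j_h=v_{o(h)}W_h$. Define

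$$q_e(t)=e^{-(j_h+j_{\bar h})t}\,\Psi(j_hj_{\bar h}t^2),\qquad \kappa_e=\big(\sqrt{j_h}+\sqrt{j_{\bar h}}\big)^2,\qquad\kappa=\min_e\kappa_e .\tag{25}$$

Let $H$ be the maximum of $H_\beta(x)$ over all vertices $\beta$ and all points $x$. Appendix C proves that there is an absolute constant $c_0$ such that, for every graph with $B\ge3$ and all $D$, $U$ and $p_h$,

$$\sup_{t>0}\Big|P(\tau_c\le t)-\prod_e\big(1-q_e(t)\big)\Big|\le c_0\big(\kappa H\ln^3B\big)^{1/4}.\tag{26}$$

Consider now a sequence of graphs with $B\to\infty$ and $\kappa H\ln^3B\to0$. Suppose that, in each graph, all the links have the same pair of rates $\{j,j'\}$, and that $\rho=2\sqrt{jj'}/\kappa$ is fixed along the sequence.

Since $zK_1(z)\sim\sqrt{\pi z/2}\,e^{-z}$, we have $q_e(t)\sim\sqrt{\pi\rho\kappa t/2}\;e^{-\kappa t}$ when $\kappa t\to\infty$. Thus (26) yields

$$P\Big(\kappa\tau_c\le\ln B+\tfrac12\ln\ln B+\tfrac12\ln\frac{\pi\rho}2+y\Big)\longrightarrow e^{-e^{-y}} .\tag{27}$$

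The coefficient $\frac12$ of $\ln\ln B$ does not depend on the drift. The rate $\kappa$ is larger than the total crossing rate $j+j'$, and is twice as large when $j=j'$.

#### 5.4.1 Examples

For a flower of $B$ identical loops with any drift, $H$ and $\rho$ do not depend on $B$, while $\kappa\propto1/B$. So (27) applies.

For the complete graph on $n$ vertices, with the conventions of section 5.2.1, we have $j=j'=1/B$. The mean commute time between two vertices is $2B/n$, so $H\le\frac18+2B/n$ and $\kappa H=O(1/n)$. Hence

$$\frac{4\tau_c}B-\ln B-\frac12\ln\ln B-\frac12\ln\frac\pi4$$

converges in law to a standard Gumbel variable.

## 6. Summary

We have extended the occupation law of [4] so that it also records which links have been completely explored. The extension (13)–(14) holds on every finite graph, for any drift, diffusion constant and vertex weights, and it requires no new data about the links.

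It leads to the exact joint law (17) of the covering time, the last point visited and the occupation times. We have also obtained closed forms on graphs with several cycles, the sharp asymptotics (24), and the Gumbel law (27).

The exact formula has exponentially many terms, like its discrete counterpart. The estimate (26) is useful only when vertices are found much faster than links are covered, so it does not settle the case of lattices of bounded degree.

## Appendix A. The figure eight

Let $a_i$, $b_i$ and $c_i$ be the integrals over $(0,\infty)$ of $z^ie^{-2z}$ times $K_0^2$, $K_0K_1$ and $K_1^2$ respectively. We use $\int_0^\infty ze^{-z}K_1\,dz=\frac23$ and $\int_0^\infty ze^{-z}K_0\,dz=\frac13$. Example 2 then gives

$$\langle\tau_r\rangle=\tfrac43-c_2,\qquad\langle\tau_c\rangle=\tfrac76-c_2+\tfrac12b_2 .\tag{A1}$$

The Bessel functions satisfy

$$(K_0^2)'=-2K_0K_1,\qquad(zK_0K_1)'=-z(K_0^2+K_1^2),\qquad(z^2K_1^2)'=-2z^2K_0K_1 .$$

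Integrating these identities against $z^ie^{-2z}$ gives

$$\begin{aligned}i\,a_{i-1}&=2(a_i+b_i)&&(i\ge1),\\ i\,b_i&=a_{i+1}+2b_{i+1}+c_{i+1}&&(i\ge1),\\ i\,c_{i+1}+\delta_{i0}&=2(b_{i+2}+c_{i+2})&&(i\ge0).\end{aligned}$$

The lowest relations give $b_2+c_2=\frac12$, $a_2+b_2=a_1$, $b_1=a_1+\frac12$ and $a_0=4a_1+1$. The next ones give $4b_2=3a_2+c_2$, and therefore $8b_2=3a_1+\frac12$.

It remains to find $a_0$. We use Nicholson's formula $K_0(z)^2=2\int_0^\infty K_0(2z\cosh y)\,dy$, together with

$$\int_0^\infty e^{-2z}K_0(2z\cosh y)\,dz=\frac{\theta}{2\sinh y},\qquad\cos\theta=\frac1{\cosh y}.$$

They give $a_0=\int_0^{\pi/2}\theta\,d\theta/\sin\theta=2G_{\rm Cat}$. Hence

$$b_2=\frac{6G_{\rm Cat}-1}{32},\qquad c_2=\frac{17-6G_{\rm Cat}}{32},$$

and (A1) becomes (21).

## Appendix B. Short times: derivation of (24)

We first write $G^{\rm all}_{\alpha\alpha}$ as a sum of positive terms. Put $C_\nu=\sum_{o(h)=\nu}C_h$. Consider a closed walk $\omega$ of the vertex chain that visits $\nu$ exactly $N_\nu$ times, counting both its first and its last position.

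Each stay at $\nu$ has weight $e^{-C_\nu\ell}d\ell$, and each step has weight $W_h$. After normalization, the local times are therefore $g_\nu/C_\nu$, where the $g_\nu$ are independent Gamma variables of shapes $N_\nu$. With $w_h=W_h/C_{o(h)}$, formula (7) gives

$$C_\alpha G^{\rm all}_{\alpha\alpha}=\sum_\omega\ \prod_{\text{steps }h}w_h\ \Big\langle\prod_{e\notin\omega}\Big[1-\Psi\big(w_hw_{\bar h}\,g_{o(h)}g_{o(\bar h)}\big)\Big]\Big\rangle .\tag{B1}$$

Only walks that visit every vertex contribute, because $\Psi(0)=1$.

Let $\xi_e\equiv\gamma=k^2$. On each link, use the coordinate $y=\int dx/\sqrt D$ and write $\phi=D^{1/4}\exp\big(\int U'dx/2D\big)\chi$. The equation becomes $\chi''=(k^2+Y(y))\chi$, with $Y$ bounded and independent of $k$. Comparison with the constant potentials $\pm\max|Y|$ gives

$$C_h\sim\frac{k\,p_h}{\sqrt{D_h}},\qquad W_h\sim\frac{2k\,p_h}{(D_hD_{\bar h})^{1/4}}\exp\Big(-\int_h\frac{U'\,dx}{2D}\Big)\,e^{-k\lambda_e},\tag{B2}$$

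where $D_h$ is the value of $D$ at the initial end of $h$. Thus $w_h\sim\zeta_he^{-k\lambda_e}$, with constants $\zeta_h>0$ read from (B2). Also $C_\alpha(R^{-1})_{\alpha\alpha}\to1$. By (18), the quantity $\langle e^{-\gamma\tau_r}\rangle$ is asymptotic to (B1).

There are at most $(2B)^n$ walks with $n$ steps, and each has weight at most $(ce^{-k\min\lambda_e})^n$ for some constant $c$. The walks with more than $\Lambda/\min\lambda_e$ steps therefore contribute $o(e^{-k\Lambda})$ in total. Finitely many walks remain.

For these we use $1-\Psi(y)=y\ln(1/y)+O(y)$ as $y\to0$. It implies that $[1-\Psi(\epsilon g)]/[\epsilon\ln(1/\epsilon)]\to g$ as $\epsilon\to0$, with a bound proportional to $g(1+|\ln g|)$. By dominated convergence, each unused link can be replaced by

$$2k\lambda_e\,\zeta_h\zeta_{\bar h}\,e^{-2k\lambda_e}\,g_{o(h)}g_{o(\bar h)} .$$

A walk with $i$ unused links thus contributes a positive multiple of $k^ie^{-k\Lambda(\omega)}$, up to a factor $1+o(1)$. This proves (24), with

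$$A=\sum_\omega\ \prod_{\text{steps }h}\zeta_h\ \prod_{e\notin\omega}2\lambda_e\zeta_h\zeta_{\bar h}\ \prod_\nu\frac{(N_\nu+M_\nu-1)!}{(N_\nu-1)!}.\tag{B3}$$

The sum runs over the walks of cost $\Lambda$ with $d$ unused links, and $M_\nu$ is the number of ends of unused links at $\nu$.

For three parallel unit links there are six such walks, and $\zeta_h=2/3$. So $A=6\cdot\frac49\cdot\frac89\cdot2=\frac{128}{27}$.

## Appendix C. Large graphs: derivation of (26)

Write $\Phi(t)=\prod_e(1-q_e(t))$. For a vector $\ell=(\ell_\beta)$, let $\mathrm{Cov}(\ell)$ be the event that the excursions with labels up to $\ell_\beta$, at each vertex $\beta$, cover the graph. This event increases with $\ell$. For deterministic $\ell$ the links are independent, so section 3 gives

$$P\big(\mathrm{Cov}(tv)\big)=\Phi(t).\tag{C1}$$

Let $\theta_t$ be the first time at which $\ell_\alpha$ exceeds $v_\alpha t$. Then $\{\tau_c\le\theta_t\}=\mathrm{Cov}(\ell(\theta_t))$. We show that $\theta_t$ and $\ell(\theta_t)$ are concentrated, and that $\Phi$ varies slowly.

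**Fluctuations of $\theta_t$.** Let $n$ be the Itô measure of the complete excursions from $\alpha$ to $\alpha$, and let $\Delta$ be their duration. We have $v_\alpha n(\Delta)=1$. By the Markov property,

$$n(\Delta^2)=2\,n\Big(\int_0^\Delta H_\alpha(X_u)\,du\Big)\le2H\,n(\Delta).$$

So $\theta_t$ has mean $t$ and variance at most $2Ht$.

**Fluctuations of the local times.** Fix $\beta\ne\alpha$. The complete excursions that reach $\beta$ have some rate $\nu$ per unit of $\ell_\alpha$. Each adds to $\ell_\beta$ an exponential amount of some mean $m$.

The law of large numbers gives $v_\beta=v_\alpha\nu m$. Wald's identity shows that $K=1/(v_\alpha\nu)$ is the mean commute time between $\alpha$ and $\beta$, so $K\le2H$.

Hence $Z_\beta=\ell_\beta(\theta_t)/v_\beta$ is a sum of independent exponential variables of mean $K$, whose number is Poisson with mean $t/K$. For $|y|\le1/(4H)$,

$$\big\langle e^{y(Z_\beta-t)}\big\rangle=\exp\frac{tKy^2}{1-Ky}\le e^{4Hty^2}.$$

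Let $0<\epsilon\le\frac12$, and use the Chernoff bound with $y=\pm\epsilon/(8H)$. Together with Chebyshev's inequality, it shows that $\theta_t$ and all the $Z_\beta$ lie within $\epsilon t$ of $t$, except with probability at most

$$E(t)=\frac{2H}{\epsilon^2t}+2V\exp\Big(-\frac{\epsilon^2t}{16H}\Big).$$

By (C1) and monotonicity,

$$\begin{aligned}P\big(\tau_c\le(1-\epsilon)t\big)&\le\Phi\big((1+\epsilon)t\big)+E(t),\\ P\big(\tau_c\le(1+\epsilon)t\big)&\ge\Phi\big((1-\epsilon)t\big)-E(t).\end{aligned}\tag{C2}$$

**Variation of $\Phi$.** Since $(zK_1)'=-zK_0$ and $K_0<K_1$, we have $0\le-q_e'\le\kappa_eq_e$. In particular, $\Phi(t)\le\kappa t$.

Since $\Psi\le1$, we also have $q_e\le e^{-\kappa_et/2}$, that is, $\kappa_et\le2\ln(1/q_e)$. Therefore

$$t\,\Phi'(t)\le2\sum_eq_e\ln\frac1{q_e}\prod_{e'\ne e}(1-q_{e'})\le4\ln B .\tag{C3}$$

For the last step, the links with $q_e\ge1/B$ contribute at most $\ln B$ to the sum, because $\sum_eq_e\prod_{e'\ne e}(1-q_{e'})\le1$. Each of the other links contributes at most $(\ln B)/B$, because $B\ge3$.

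**Conclusion.** Put $\delta=(\kappa H\ln^3B)^{1/4}$. We may assume that $\delta$ is smaller than a fixed absolute constant, since (26) is trivial otherwise. Choose $\epsilon=\delta/\ln B$ and $t_0=\delta/\kappa$.

For $t\ge t_0/2$ we have $\epsilon^2t/H\ge(\ln B)/(2\delta)$. As $V\le B+1$, this gives $E(t)=O(\delta)$, with an absolute constant.

By (C3), multiplying the argument of $\Phi$ by $(1+\epsilon)/(1-\epsilon)$ changes $\Phi$ by at most $12\delta$. So (C2) gives $|P(\tau_c\le t)-\Phi(t)|=O(\delta)$ for all $t\ge t_0$.

For $t<t_0$, both quantities lie between $0$ and $\Phi(t_0)+O(\delta)$, and $\Phi(t_0)\le\delta$. This proves (26).
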